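\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\def\C{{\bf C}}
\def\eps{\varepsilon}
\def\RR{{\cal R}}
\def\HH{{\cal H}}
\def\startproof{\bigskip \noindent {\em Proof }}
\def\endproof{\hfill $\Box$ \bigskip}

\title{Where Ball's rational approximations converge to the zeta function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Ball constructed a sequence of rational functions that converges to $\zeta$ on the right half-plane. We prove that it converges on the whole plane, as he conjectured, and find the exact leading term of the error. We then determine how far out the $m^{th}$ function follows $\zeta$. It does so on the dilate by $\log m$ of an explicit bounded domain, and not beyond. In a vertical strip it breaks down at height $\frac{2}{\pi}\log m+\frac{3}{\pi}\log\log m+O(1)$. As a consequence the numerators have zeros with real part asymptotic to $\log m$, and Ball's spectral form of the Riemann hypothesis can be made sharp.
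\end{abstract}

\section*{Introduction}

For $m\geq 1$ define numbers $a_{m,j}$ by
\[ p_m(x)=\prod_{i=1}^m\left(1-\frac{x}{i}\right)=\sum_{j=0}^m(-1)^ja_{m,j}x^j, \]
let $B_j$ be the Bernoulli numbers, so that $y/(e^y-1)=\sum B_jy^j/j!$, and put
\[ F_m(s)=\sum_{j=0}^m\frac{a_{m,j}B_j}{s+j-1},\qquad G_m(s)=\sum_{j=0}^m\frac{(-1)^ja_{m,j}}{s+j-1}. \]
This article is about the rational functions
\[ \zeta_m(s)=\frac{F_m(s)}{(s-1)G_m(s)} \]
introduced by Ball \cite{B1}. His main theorem states that $\zeta_m\to\zeta$ locally uniformly on $\{\Re s>0\}$, and comes with no rate. He guessed that the convergence extends to all of $\C$. He also reported numerical evidence that on the critical line the approximation survives up to a height proportional to $\log m$. Our first theorem confirms the guess and identifies the error.

\begin{thm}\label{plane}
We have $\zeta_m-\zeta\to0$ locally uniformly on $\C$. More precisely,
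\[ m(\log m)^{3-s}\bigl(\zeta_m(s)-\zeta(s)\bigr)\;\to\;\frac{1-\zeta(s)}{\Gamma(s-1)} \]
locally uniformly on $\C$, the singularities at $s=1$ being removable.
\end{thm}

The main purpose of the article is to find out what happens when $s$ is allowed to grow with $m$. Throughout we write
\[ s=\sigma+it,\qquad \ell=\log m,\qquad w=s/\ell. \]
The answer is governed by the continuous function
\[ \lambda(w)=\Re\,(w\log w-w+1) \]
(principal logarithm, $\lambda(0)=1$) and the domain
\[ \Omega=\{w:\Re w<1,\ \lambda(w)>0\}. \]
This is a bounded neighbourhood of $0$. Its boundary meets the real axis at $1$ and $-3.59\ldots$, and the imaginary axis at $\pm2i/\pi$.

\begin{thm}\label{domain}
{\rm (a)} For each compact set $K\subset\Omega$ there is a constant $C$ such that, for large $m$ and $w\in K$,
\[ |\zeta_m(s)-\zeta(s)|\leq \ell^{\,C}m^{-\lambda(w)}\bigl(1+|\zeta(s)|\bigr). \]
{\rm (b)} For each $\eps>0$ there is $c>0$ such that, for large $m$,
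\[ |\zeta_m(s)-1|\leq m^{-c}\bigl(1+|\zeta(s)|\bigr) \]
whenever $w$ is at distance at least $\eps$ from $\Omega$ and $s$ is at distance at least $\eps$ from $\{0,-1,-2,\ldots\}$. If also $\sigma\geq0$, the factor $1+|\zeta(s)|$ may be omitted.

In both regions $(s-1)G_m(s)$ has no zeros.
\end{thm}

There is no upper bound on $|s|$ in (b). The negative integers have to be excluded there because $\zeta_m$ interpolates $\zeta$ at $0,-1,\ldots,1-m$. In the critical strip the theorem says that $\zeta_m$ is uniformly close to $\zeta$ for $|t|\leq(2/\pi-\eps)\log m$ and uniformly close to the constant $1$ for $|t|\geq(2/\pi+\eps)\log m$. The changeover can be located to within a bounded distance. We can also find the largest discs on which the absolute error tends to zero.

\begin{thm}\label{height}
{\rm (a)} Let $t_m=\frac2\pi\log m+\frac3\pi\log\log m$. Fix $A\geq3$ and positive numbers $T_m$. Then
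\[ \sup_{|\sigma|\leq A,\ |t|\leq T_m}\frac{|\zeta_m(s)-\zeta(s)|}{1+|\zeta(s)|}\to0
\quad\mbox{if and only if}\quad T_m-t_m\to-\infty. \]
Moreover $\zeta_m-\zeta\to0$ uniformly for $0\leq\sigma\leq A$, $|t|\leq\frac2\pi\log m$.

{\rm (b)} The supremum of $|\zeta_m-\zeta|$ on the disc $|s|\leq \theta\log m/\log\log m$ tends to $0$ if $0<\theta<1$ and to infinity if $\theta>1$.
\end{thm}

Part of the interest of the $F_m$ is that their numerators are determinants. Let $L_m$ and $U_m$ be the matrices, indexed by $0\leq i,j\leq m$, whose non-zero entries are $(L_m)_{ij}=1/(i-j+1)$ for $i\geq j$ and $(U_m)_{ij}=1/j$ for $i<j$. It is proved in \cite[Section 3]{B1} that
\begin{equation}\label{det}
F_m(s)=\frac{m!\,\det(L_m+(1-s)U_m)}{(s-1)s\cdots(s+m-1)}.
\end{equation}
Ball observed that the Riemann hypothesis is equivalent to $\rho_m\leq1+o(1)$, where $\rho_m$ is the spectral radius of $I+L_m^{-1}U_m$. He also recorded Nielsen's computations, which found a zero of $F_{643}$ to the right of the critical line and a zero of $F_{1127}$ to the right of $\Re s=1$. It turns out that such zeros exist for every large $m$, and that they determine the size of the $o(1)$. Put
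\[ \kappa=\max_{w\in\partial\Omega}\Re\,(1/w)\approx1.26. \]

\begin{thm}\label{spectrum}
{\rm (a)} Let $\Re w_0>0$. If $w_0\in\partial\Omega$, there are zeros $s_m$ of $F_m$ with $s_m/\log m\to w_0$. If not, there is no such sequence, even along a subsequence. The largest real part of a zero of $F_m$ is $(1+o(1))\log m$.

{\rm (b)} We have $\liminf\,(\rho_m-1)\log m\geq\kappa$. The statement that $\zeta$ has no zeros with $\Re s>1/2$ is equivalent to
\[ \rho_m=1+\frac{\kappa+o(1)}{\log m}. \]
\end{thm}

Here is an informal account of the mechanism. We shall write $F_m(s)$ as an average of the functions
\[ z^{1-s}\int_0^z\frac{y^{s-1}}{e^y-1}\,dy \]
over complex numbers $z$ that are essentially within a bounded distance of $\log m$. The denominator $(s-1)G_m(s)$ is the same average with $e^{-y}$ in place of $1/(e^y-1)$. Completing the integrals produces main terms $\zeta M$ and $M$, where $M$ is roughly $\Gamma(s)\ell^{1-s}$. The two integrands agree to first order at infinity, so the two tails contribute almost the same amount $E$, which is roughly $1/m$. Thus
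\[ \zeta_m\approx\frac{\zeta M+E}{M+E}, \]
and $\Omega$ is the region in which $M$ wins. The positivity lemma on which the proof in \cite{B1} rests is not needed.

Several ingredients come from earlier work. The sequel \cite{B2} contains the generating function for the $a_{m,j}$ that lies behind Lemma \ref{moments}, and the factorial series used in Lemma \ref{lower}. It also remarks that $G_m$ has no zeros in the critical strip up to a height proportional to $\log m$. Extracting coefficients with a Hankel contour is the method of Flajolet and Odlyzko \cite{FO}, and the factor $1/\Gamma(1-w)$ in Lemma \ref{terms} is familiar from Hwang's asymptotics for Stirling numbers \cite{Hw}. The integral displayed above defines the incomplete zeta function. K\"olbig \cite{K1} found numerically that some of its zeros approach zeros of $\zeta$ while others follow zeros of the incomplete gamma function, and Dunster \cite{D} gave uniform asymptotics for it. The function $\lambda$ is the one that compares the two terms of $\gamma(\ell w,\ell)=\Gamma(\ell w)-\Gamma(\ell w,\ell)$, whose zeros in $w$ were studied by Mahler and K\"olbig \cite{Ma,K2}, so we make no claim to the curve $\partial\Omega$ itself. None of these results is assumed below. Apart from (\ref{det}), which is used only in Theorem \ref{spectrum}(b), we need just classical facts about $\Gamma$ and $\zeta$.

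Section \ref{contour} sets up the average and splits it. Section \ref{conv} evaluates the two pieces and proves Theorem \ref{plane}. Theorems \ref{domain} and \ref{height} are proved in Section \ref{range}, and Theorem \ref{spectrum} in Section \ref{spec}.

\section{The contour integral and the key lemma}\label{contour}

Implied constants may depend on parameters that have been declared fixed, but never on $m$ or $s$, and $m$ is always large in terms of those parameters. We write $Y^{O(1)}$ for a quantity between $Y^{-C}$ and $Y^C$. Put
\[ \delta=\delta(s)=\min\bigl(1,\ {\rm dist}(s,\{0,-1,-2,\ldots\})\bigr). \]
Since $p_m(1)=0$, the denominator of $\zeta_m$ is
\begin{equation}\label{D}
D_m(s):=(s-1)G_m(s)=\sum_{j=1}^m\frac{(-1)^{j-1}j\,a_{m,j}}{s+j-1},
\end{equation}
and $D_m(1)=1$.

Let $\RR$ be the positively oriented boundary of the rectangle $-1\leq\Re z\leq\ell$, $|\Im z|\leq\pi$, and equip it with the complex measure
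\[ d\mu(z)=\frac{1}{2\pi i}\,\frac{dz}{(1-e^{-z})^{m+1}}. \]

\begin{lem}\label{moments}
For every $x$ we have $\int_\RR e^{-xz}\,d\mu(z)=p_m(x)$. If $g$ is holomorphic on $|\Im y|<2\pi$, with Taylor series $\sum c_jy^j/j!$, then for $0\leq x\leq1$
\[ \int_\RR g(xz)\,d\mu(z)=\sum_{j=0}^mc_ja_{m,j}x^j. \]
\end{lem}

\startproof The only singularity inside $\RR$ is a pole of order at most $m+1$ at $0$. For the first integral, the substitution $y=1-e^{-z}$ shows that the residue is the coefficient of $y^m$ in $(1-y)^{x-1}$, which is $p_m(x)$. Comparing powers of $x$ gives $\int z^j\,d\mu=j!\,a_{m,j}$ for $j\leq m$. The second residue depends only on $c_0,\ldots,c_m$, so the second formula follows. \endproof

The measure lives almost entirely at the right-hand end of the rectangle. Let $\ell_0=\ell-2\log\ell$ and let $\HH$ be the part of $\RR$ on which $\Re z\geq\ell_0$. On the horizontal sides of $\RR$ we have $|1-e^{-z}|=1+e^{-\Re z}$, and on the left side $|1-e^{-z}|\geq e-1$. Hence $|1-e^{-z}|\geq1+\ell^2/m$ off $\HH$, and
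\begin{equation}\label{small}
|\mu|(\RR\setminus\HH)\ll\ell e^{-\ell^2}.
\end{equation}
On $\HH$ write $z=\ell+v$. Then $|e^{-v}|\leq\ell^2$, so
\begin{equation}\label{kernel}
(1-e^{-z})^{-m-1}=\exp(e^{-v})\bigl(1+O(\ell^4/m)\bigr).
\end{equation}
On the horizontal parts of $\HH$ we have $\exp(e^{-v})=\exp(-e^{|\Re v|})$. In particular $|\mu|(\HH)\ll1$.

We shall apply Lemma \ref{moments} to
\[ g_1(y)=ye^{-y},\qquad g_2(y)=\frac{y}{e^y-1}-ye^{-y}=\frac{ye^{-y}}{e^y-1}. \]
Both on the half-strip $\Re y\geq-1$, $|\Im y|\leq\pi$ and on the half-plane $\Re y\geq1$, they satisfy
\begin{equation}\label{gbound}
|g_k(y)|+|g_k'(y)|\ll(1+|y|)e^{-k\Re y}\qquad(k=1,2).
\end{equation}
The two terms described in the introduction are
\[ M(s)=\Gamma(s)\int_\HH z^{1-s}\,d\mu(z),\qquad
E(s)=-\int_\HH\int_1^\infty g_1(xz)x^{s-2}\,dx\,d\mu(z). \]
The key lemma separates them, with errors that are controlled for all $t$.

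\begin{lem}\label{key}
Suppose that $|s-1|\geq1/2$ and $\delta>0$, and put
\[ X=\frac{e^{-\ell^2/2}(2\ell)^{\max(0,-\sigma)}}{\delta\,(1+|s|)}. \]
Then
\begin{align}
D_m&=M+E+O(X),\label{k1}\\
F_m-D_m&=(\zeta-1)M+O\Bigl(X+\frac{\ell^5}{m^2(1+|s|)}\Bigr)&&\mbox{if }\sigma\leq\ell,\label{k2}\\
F_m-D_m&=O\bigl(m^{-4/3}/|s|\bigr)&&\mbox{if }\sigma\geq3\ell/4.\label{k3}
\end{align}
\end{lem}

\startproof For $\sigma>1$ and $z\in\RR$ let $\Phi_k(s,z)=\int_0^1g_k(xz)x^{s-2}\,dx$. By Lemma \ref{moments} and (\ref{D}),
\begin{equation}\label{rep}
D_m(s)=\int_\RR\Phi_1(s,z)\,d\mu(z),\qquad F_m(s)-D_m(s)=\int_\RR\Phi_2(s,z)\,d\mu(z).
\end{equation}
Write $g_k(y)=\sum b_{k,j}y^j$, so that $b_{k,j}\ll4^{-j}$. Let $r=1/(2\ell)$, so that $|rz|\leq1$ on $\RR$. The formula
\[ \Phi_k(s,z)=r^{s-1}\sum_{j\geq0}\frac{b_{k,j}(rz)^j}{s+j-1}+\int_r^1g_k(xz)x^{s-2}\,dx \]
continues $\Phi_k$, and with it (\ref{rep}), meromorphically to all $s$.

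Every denominator in the series is $\gg\delta$. If $|s|\geq2$, those with $j\leq|s|/2$ have modulus at least $|s|/2$. So the series is $\ll1/(\delta(1+|s|))$. By (\ref{gbound}), $g_k(xz)$ and $g_k'(xz)$ are bounded for $0\leq x\leq1$, so one integration by parts shows that the integral is $\ll\ell\max(1,r^{\sigma-1})/|s-1|$. Therefore
\[ \Phi_k(s,z)\ll\frac{\ell\,(2\ell)^{\max(0,1-\sigma)}}{\delta\,(1+|s|)}. \]
By (\ref{small}), the contribution of $\RR\setminus\HH$ to each integral in (\ref{rep}) is $O(X)$.

Now let $z\in\HH$. Since $\Re z>0$ and $g_2(y)=\sum_{n\geq2}ye^{-ny}$ for $\Re y>0$,
\begin{align*}
\Phi_1(s,z)&=\Gamma(s)z^{1-s}-\int_1^\infty g_1(xz)x^{s-2}\,dx,\\
\Phi_2(s,z)&=\Gamma(s)(\zeta(s)-1)z^{1-s}-\int_1^\infty g_2(xz)x^{s-2}\,dx,
\end{align*}
first for $\sigma>1$ and then for all $s$ by continuation. The first formula gives (\ref{k1}). If $\sigma\leq\ell$, integrate the last integral by parts and use (\ref{gbound}) and $x^\sigma\leq e^{\ell(x-1)}$. This bounds it by a constant times
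\[ \frac{1}{|s-1|}\left(\ell e^{-2\ell_0}+\ell^2\int_1^\infty e^{-2\ell_0x+\ell(x-1)}\,dx\right)\ll\frac{\ell^5}{m^2(1+|s|)}, \]
which gives (\ref{k2}).

Finally, if $\sigma\geq3\ell/4$ we integrate by parts in the definition of $\Phi_2$. For $z\in\HH$ and $0\leq x\leq1$ we have $zg_2'(xz)\ll\ell^6e^{-2\ell x}$, so
\[ (s-1)\Phi_2(s,z)\ll\frac{\ell^5}{m^2}+\ell^6\int_0^\infty e^{-2\ell x}x^{3\ell/4-1}\,dx
\ll\frac{\ell^5}{m^2}+\ell^6\Bigl(\frac{3}{8e}\Bigr)^{3\ell/4}. \]
As $\frac34\log(8e/3)>1.48$, this proves (\ref{k3}). \endproof

\section{The two main terms and convergence}\label{conv}

In the next two lemmas we fix $A>0$ and $0<\eta<1$ and assume that
\begin{equation}\label{box}
|w|\leq A,\qquad\Re w\leq1-\eta,\qquad|s-1|\geq1/2,\qquad\delta>0.
\end{equation}

\begin{lem}\label{terms}
Under the assumptions (\ref{box}),
\[ M(s)=\frac{\Gamma(s)\,\ell^{1-s}}{\Gamma(1-w)}\bigl(1+O(1/\ell)\bigr),\qquad
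E(s)=\frac{s-1}{m(\ell-s)^2}\bigl(1+O(1/\ell)\bigr). \]
\end{lem}

\startproof For $z=\ell+v$ on $\HH$ we have $|v|\ll\log\ell$, so
\[ (z/\ell)^{1-s}=e^{-wv}\bigl(1+O((1+|v|^2)/\ell)\bigr). \]
Combine this with (\ref{kernel}). The double exponential decay allows us to extend the horizontal parts of the contour to $-\infty$, and we obtain
\[ \int_\HH(z/\ell)^{1-s}\,d\mu(z)=\frac{1}{2\pi i}\int e^{-wv}\exp(e^{-v})\,dv+O(1/\ell). \]
Here $v$ runs from $-\infty-i\pi$ through $-i\pi$ and $i\pi$ to $-\infty+i\pi$. The substitution $y=e^{-v}$ turns the main term into Hankel's integral $\frac1{2\pi i}\int y^{w-1}e^y\,dy=1/\Gamma(1-w)$. This is bounded away from zero under (\ref{box}), so the formula for $M$ follows.

For $E$, put $q(x)=\int_\HH e^{-xz}\,d\mu(z)$. Then
\[ E(s)=\int_1^\infty q'(x)x^{s-1}\,dx=-q(1)-(s-1)\int_1^\infty q(x)x^{s-2}\,dx. \]
For $1\leq x\leq2$, Lemma \ref{moments} and (\ref{small}) give $q(x)=p_m(x)+O(\ell e^{-\ell^2})$. In particular $q(1)=O(\ell e^{-\ell^2})$. For $x\geq2$ we have $q(x)\ll e^{-\ell_0x}$ and $|x^{s-2}|\leq2^\ell e^{\ell(x-2)/2}$, so this range contributes $O(2^\ell e^{-2\ell_0})=O(m^{-5/4})$ to the last integral. Since $p_m(1+y)=-yp_{m-1}(y)/m$, we get
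\[ \frac{E(s)}{s-1}=\frac1m\int_0^1y\,p_{m-1}(y)(1+y)^{s-2}\,dy+O(m^{-5/4}). \]
On $[0,1]$ we have $p_{m-1}(y)=e^{-\ell y}(1+O(y))$. The numbers $(s-2)\log(1+y)$ and $sy$ differ by $O(y+\ell y^2)$, and each has real part at most $(1-\eta)\ell y$. So the integrand is
\[ ye^{-(\ell-s)y}+O\bigl((y^2+\ell y^3)e^{-\eta\ell y}\bigr), \]
and the integral is $(\ell-s)^{-2}+O(\ell^{-3})$. As $|\ell-s|\asymp\ell$, this completes the proof. \endproof

Thus $E/M=Q\,(1+O(1/\ell))$, where
\begin{equation}\label{Q}
Q(s)=\frac{\ell^{\,s-3}}{m\,\Gamma(s-1)}\,\frac{\Gamma(1-w)}{(1-w)^2}.
\end{equation}
To estimate its size we use
\[ |\Gamma(s)|=\delta^{-1}\exp\bigl(\Re(s\log s-s)\bigr)(2+|s|)^{O(1)}. \]
For $\sigma\geq1/2$ this is Stirling's formula. For $\sigma\leq1/2$ it follows by reflection, since there $|\sin\pi s|\asymp\delta e^{\pi|t|}$. In terms of $w$ it reads
\begin{equation}\label{stirling}
|\Gamma(s)\ell^{-s}|=\delta^{-1}m^{\lambda(w)-1}(2+|s|)^{O(1)}.
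\end{equation}
So under (\ref{box}) we have
\begin{equation}\label{Qsize}
|Q(s)|=\delta\,m^{-\lambda(w)}\ell^{\,O(1)}.
\end{equation}

The following formula for $\zeta_m$ holds on both sides of $\partial\Omega$ and across it, away from the point $w=1$.

\begin{lem}\label{formula}
Under the assumptions (\ref{box}),
\[ D_m=M(1+Q_1),\qquad F_m=M(\zeta+Q_2), \]
where
\[ Q_1=Q\left(1+O\Bigl(\frac1\ell+\frac{1}{\delta\sqrt m}\Bigr)\right),\qquad Q_2-Q_1=O\Bigl(\frac{|Q|}{\delta\sqrt m}\Bigr). \]
Consequently
\begin{equation}\label{both}
\zeta_m-\zeta=\frac{(1-\zeta)Q_1+(Q_2-Q_1)}{1+Q_1},\qquad
\zeta_m-1=\frac{\zeta-1+(Q_2-Q_1)}{1+Q_1}.
\end{equation}
\end{lem}

\startproof Since $|\sigma|\leq A\ell$, we have $X\ll m^{-2}/\delta$. By Lemma \ref{terms}, $|E|\gg1/(m\ell^2)$. So the errors in (\ref{k1}) and (\ref{k2}) are $O(|E|/(\delta\sqrt m))$. Now divide by $M$. \endproof

\startproof (Of Theorem \ref{plane}.) Fix an integer $n\geq1$. On the circle $|s|=n+1/2$ the assumptions (\ref{box}) hold, $\delta\geq1/2$, and $w\to0$. By (\ref{Q}),
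\[ m\ell^{3-s}Q(s)\to1/\Gamma(s-1) \]
uniformly on the circle, and in particular $Q\to0$ there. By (\ref{both}), the limit in the theorem holds uniformly on the circle.

Lemmas \ref{terms} and \ref{formula} also show that $\ell^{s-1}D_m(s)/\Gamma(s)\to1$ uniformly on the circle. These functions are entire by (\ref{D}). By the maximum principle they tend to $1$ on the closed disc, so for large $m$ they have no zeros there. The only pole of $F_m/\Gamma$ is a simple one at $1$ with residue $1$, and $D_m(1)=1$. Hence $\zeta_m-\zeta$ is holomorphic on the closed disc. The function $(1-\zeta(s))/\Gamma(s-1)$ is entire, so a second application of the maximum principle finishes the proof. \endproof

\section{The range of the approximation}\label{range}

We first check the shape of $\Omega$. Write $w=u+iv$, so that
\begin{equation}\label{lam}
\lambda(w)=1+u(\log|w|-1)-|v|\,|\arg w|.
\end{equation}
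For $v>0$ we have $\partial\lambda/\partial v=-\arg w<0$. So on each vertical line $\lambda$ decreases strictly to $-\infty$ as $|v|$ increases. On the real axis, $\lambda$ is positive on $(-u_0,1)$, zero at the two ends, and negative to the left of $-u_0$, where $u_0=3.59\ldots$ solves $u_0(\log u_0-1)=1$. It follows that
\[ \Omega=\{u+iv:-u_0<u<1,\ |v|<\tau(u)\} \]
for a continuous function $\tau$ that vanishes at the two ends and has $\tau(0)=2/\pi$. It also follows that $\lambda<0$ at every point of $\{\Re w<1\}$ outside $\overline\Omega$.

Where Lemma \ref{formula} does not apply we need a lower bound for the denominator.

\begin{lem}\label{lower}
Fix $\eps>0$. There is $A_0=A_0(\eps)$ such that $|D_m(s)|\gg1/(m|s|)$ in each of the following cases:

{\rm (i)} $\sigma\geq0$ and $|w|\geq1+\eps$;

{\rm (ii)} $\delta\geq\eps$ and $|w|\geq A_0$.
\end{lem}

\startproof For $\sigma>1$ we have $G_m(s)=\int_0^1p_m(x)x^{s-2}\,dx$. Insert $p_m(1-y)=yp_{m-1}(-y)/m$ and evaluate the beta integrals. This gives the identity of rational functions, found in \cite{B2},
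\[ msD_m(s)=\sum_{k=0}^{m-1}\frac{(k+1)!\,a_{m-1,k}}{(s+1)\cdots(s+k)}. \]
The number $a_{m-1,k}$ is the $k^{th}$ elementary symmetric function of $1,\frac12,\ldots,\frac1{m-1}$, so $k!\,a_{m-1,k}\leq(\ell+1)^k$. Also $k!\,a_{m-1,k}/\ell^k\to1$ for fixed $k$, because $p_{m-1}(-x/\ell)\to e^x$ locally uniformly.

In case (i), $|s+j|\geq|s|$ for $j\geq0$. So the $k^{th}$ term has modulus at most $(k+1)(1+\eps/2)^{-k}$, and for fixed $k$ it equals $(k+1)w^{-k}+o(1)$ uniformly. Hence $msD_m(s)=(1-1/w)^{-2}+o(1)$, and the main term has modulus at least $1/4$.

In case (ii) we use the inequality
\[ |(s+1)\cdots(s+k)|\geq\delta\,(|s|/22)^k. \]
If $k\leq|s|/2$ this is clear. Otherwise arrange the factors by increasing modulus. The first has modulus at least $\delta$ and the $i^{th}$ at least $(i-1)/2$, so the product is at least $\delta(k-1)!/2^{k-1}\geq\delta(k/4e)^k\geq\delta(|s|/22)^k$. Therefore
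\[ |msD_m(s)-1|\leq\eps^{-1}\sum_{k\geq1}(k+1)(44/|w|)^k\leq1/2 \]
if $A_0$ is large enough. \endproof

We shall use three standard estimates for $\zeta$:
\begin{align}
|\zeta(s)|&\ll1+|s|&&(\sigma\geq0,\ |s-1|\geq1/2),\label{z1}\\
\log(1+|\zeta(s)|)&\leq|s|\log|s|+O(|s|)&&(|s|\geq3/2),\label{z2}\\
|\zeta(s)|&\gg(|s|/2\pi e)^{|\sigma|}&&(\sigma\leq-1,\ \delta\geq\eps).\label{z3}
\end{align}
For the last one, in which $\eps$ is fixed, use $\zeta(s)=2(2\pi)^{s-1}\sin(\pi s/2)\Gamma(1-s)\zeta(1-s)$ with $|\sin(\pi s/2)|\gg e^{\pi|t|/2}$ and $|\Gamma(1-s)|\gg(|s|/e)^{|\sigma|}e^{-\pi|t|/2}$.

\startproof (Of Theorem \ref{domain}.) (a) On $K$ the functions $\lambda(w)$ and $1-\Re w$ are bounded below by a positive constant. If $|s|\geq3/2$ and $\delta>0$, then Lemma \ref{formula} and (\ref{Qsize}) give
\[ |Q_1|+|Q_2|\ll|Q|/\delta\leq\ell^{\,O(1)}m^{-\lambda(w)}=o(1). \]
So $D_m\neq0$, and the estimate follows from (\ref{both}). It extends to the negative integers by continuity. For $|s|\leq3/2$ we have $m^{-\lambda(w)}=m^{-1}\ell^{\,O(1)}$, and we appeal to Theorem \ref{plane} and its proof.

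(b) We may assume that $\eps\leq1$. Put $\eta=\eps^2/4$, and let $A\geq\max(A_0(\eps),4\pi e)$ be a large constant. As $0$ and $1$ belong to $\overline\Omega$, we have $|w|\geq\eps$ and $|w-1|\geq\eps$. There are three cases, and in each of them we shall see that $D_m\neq0$.

\medskip\noindent{\em Case 1: $\Re w\geq1-\eta$.} Here $\sigma\geq3\ell/4$ and
\[ |w|^2=|w-1|^2+2\Re w-1\geq1+\eps^2/2. \]
By (\ref{k3}) and Lemma \ref{lower}(i), $\zeta_m-1=(F_m-D_m)/D_m\ll m^{-1/3}$.

\medskip\noindent{\em Case 2: $\Re w\leq1-\eta$ and $|w|\leq A$.} By compactness $\lambda(w)\leq-2c_1$ for some $c_1>0$. So (\ref{Qsize}) gives $|Q|\geq m^{c_1}$, and $|1+Q_1|\asymp|Q|$. By (\ref{both}),
\[ \zeta_m-1\ll m^{-c_1}(1+|\zeta|)+m^{-1/2}. \]

\medskip\noindent{\em Case 3: $\Re w\leq1-\eta$ and $|w|\geq A$.} If $A$ is large enough then $\lambda(w)\leq-|w|/2$. Indeed (\ref{lam}) gives $\lambda(w)\leq1-|u|-|v|$ when $u\leq0$, and $\lambda(w)\leq\log|w|-|v|$ when $0\leq u\leq1$. On $\HH$ we have $\log(z/\ell)=o(1)$, so the definition of $M$ and (\ref{stirling}) give
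\[ |M|\leq m^{\lambda(w)}e^{o(|s|)}\leq e^{-|s|/3}\leq m^{-2}|s|^{-2}. \]
By (\ref{k2}) and Lemma \ref{lower}(ii),
\[ \zeta_m-1\ll\frac{1+|\zeta|}{m|s|}+\frac{\ell^5}{m}+me^{-\ell^2/2}(2\ell)^{\max(0,-\sigma)}. \]
If $\sigma\geq-1$ the last term is $O(1/m)$. If $\sigma\leq-1$ it is $O(|\zeta|/m)$ by (\ref{z3}), since $|s|/2\pi e\geq2\ell$.

\medskip
This proves the estimate in (b). When $\sigma\geq0$, the bound (\ref{z1}) removes $\zeta$ from the right-hand sides in Cases 2 and 3, at the cost of decreasing $c$. \endproof

\startproof (Of Theorem \ref{height}.) (a) Let $|\sigma|\leq A$. If $|t|\leq\ell/2$ then $w$ lies in a fixed compact subset of $\Omega$, because $1/2<2/\pi$. So Theorem \ref{domain}(a) gives $|\zeta_m-\zeta|\leq m^{-c}(1+|\zeta|)$ there, for some $c>0$. If $\ell/2\leq|t|\leq\ell$ then $\delta=1$ and $|\Gamma(s-1)|\asymp\ell^{\sigma-3/2}e^{-\pi|t|/2}$. By (\ref{Q}),
\begin{equation}\label{window}
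|Q(s)|\asymp\frac{e^{\pi|t|/2}}{m\,\ell^{3/2}}=e^{\pi(|t|-t_m)/2}.
\end{equation}
If $T_m-t_m\to-\infty$, it follows from (\ref{both}) that the supremum tends to $0$.

Conversely, suppose that $T_m\geq t_m-b$ for some constant $b$ and infinitely many $m$. At $s=3+i(t_m-b)$ we have $|Q|\asymp1$ by (\ref{window}). At the same point $\zeta$ is bounded and
\[ |\zeta(s)-1|\geq2^{-3}-\sum_{n\geq3}n^{-3}>0.04. \]
So (\ref{both}) shows that $|\zeta_m-\zeta|\gg1$ there, and the supremum does not tend to $0$.

For the last assertion, (\ref{window}) gives $Q\ll\ell^{-3/2}$ when $\ell/2\leq|t|\leq2\ell/\pi$. By (\ref{z1}), $\zeta\ll\ell$ on the whole rectangle, apart from the disc $|s-1|<1/2$, to which Theorem \ref{plane} applies. So the error is $O(\ell^{-1/2})$ throughout.

(b) On these discs $w\to0$, so $\lambda(w)\to1$ uniformly. For $|s|\geq3/2$, (\ref{z2}) gives $1+|\zeta|\leq m^{\theta+o(1)}$. By Theorems \ref{plane} and \ref{domain}(a), the error is at most $m^{\theta-1+o(1)}$ on the disc. Now take $s$ to be the leftmost point of the disc of the form $-n-1/2$ with $n$ an integer. Then $|\zeta(s)|\geq m^{\theta+o(1)}$ by (\ref{z3}), and $|Q(s)|=m^{-1+o(1)}$ by (\ref{Qsize}). By (\ref{both}), the error at this point is at least $m^{\theta-1+o(1)}$. \endproof

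\section{The zeros and the spectrum}\label{spec}

\startproof (Of Theorem \ref{spectrum}(a).) Note that $\zeta(\ell w)\to1$ uniformly on each half-plane $\Re w\geq\eps$. If $w_0\notin\partial\Omega$, Theorem \ref{domain} shows that $\zeta_m(\ell w)\to1$ and $D_m(\ell w)\neq0$ on a fixed neighbourhood of $w_0$. So $F_m(\ell w)$ has no zeros there for large $m$. For the same reason $F_m$ has no zeros with $\sigma\geq(1+\eps)\ell$.

Now let $w_0\in\partial\Omega$ with $0<\Re w_0<1$. On the vertical line through $w_0$, the function $\lambda$ changes sign at $w_0$. By (\ref{Qsize}) and continuity, there are points $s_m'$ with $s_m'/\ell\to w_0$ and $Q(s_m')=e^{i\theta_m}$, where $0\leq\theta_m\leq2\pi$. For $w$ near $w_0$, (\ref{Q}) gives
\[ Q'(s)/Q(s)=-\log w+O(1/\ell). \]
So $Q(s_m'+\xi)=e^{i\theta_m-\xi\log w_0}(1+o(1))$ uniformly for bounded $\xi$. Put $s_m''=s_m'+i(\theta_m-\pi)/\log w_0$. By Lemma \ref{formula},
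\[ \frac{F_m(s_m''+\xi)}{M(s_m''+\xi)}\to1-e^{-\xi\log w_0} \]
locally uniformly in $\xi$. By Hurwitz's theorem, $F_m$ has a zero at $s_m''+o(1)$.

The remaining point $w_0=1$ is a limit of those just treated, so a diagonal argument deals with it. This also completes the proof of the statement about the largest real part. \endproof

\startproof (Of Theorem \ref{spectrum}(b).) The eigenvalues of $I+L_m^{-1}U_m$ are $1$ and the numbers $s/(s-1)$, where $s$ runs over the zeros of the determinant in (\ref{det}). Those of modulus greater than $1$ correspond to the zeros of $F_m$ with $\sigma>1/2$. Hence, for large $m$,
\[ \rho_m^2=1+\frac2\ell\max_{F_m(s)=0}J(s),\qquad\mbox{where}\quad J(s)=\frac{\ell\,(\sigma-1/2)}{|s-1|^2}. \]
If $s/\ell\to w_0\neq0$ then $J(s)\to\Re(1/w_0)$. Since $1\in\partial\Omega$, we have $\kappa\geq1$, and the maximum defining $\kappa$ is attained in the right half-plane. So part (a) gives $\liminf\max J\geq\kappa$, which is the first assertion.

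If $\zeta$ has a zero with $\sigma>1/2$, then Theorem \ref{plane} and Hurwitz's theorem show that $\liminf\rho_m>1$.

Assume now that $\zeta$ has no such zero. We must show that $\limsup\max J\leq\kappa$. If not, then for some $\eps>0$ and infinitely many $m$ there is a zero $s$ of $F_m$ with $J(s)\geq\kappa+\eps$. Since $J(s)\geq1$,
\begin{equation}\label{J}
|s-1|^2\leq\ell\,(\sigma-1/2).
\end{equation}
So $w$ is bounded, and we may assume that $w\to w_0$. If $w_0\neq0$ then $\Re(1/w_0)>\kappa$, so $\Re w_0>0$ and $w_0\notin\partial\Omega$. This contradicts (a).

If $w_0=0$ then Theorem \ref{domain}(a) applies, with $\zeta_m(s)=0$ and $\lambda(w)\to1$. It gives $|\zeta(s)|\leq m^{-1/2}$. This forces $\sigma\leq2$ and $|s-1|\gg1$. By (\ref{J}) we then have $\sigma-1/2\gg1/\ell$ and $|t|\ll\sqrt\ell$. For $1/2\leq\sigma\leq2$ there is the classical formula \cite[Theorems 9.2 and 9.6(B)]{T}
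\[ \log|(s-1)\zeta(s)|=\sum_{|\Im\varrho-t|\leq1}\log|s-\varrho|+O(\log(|t|+2)), \]
in which $\varrho$ runs over the non-trivial zeros and the sum has $O(\log(|t|+2))$ terms. Under our assumption every $|s-\varrho|$ is $\gg1/\ell$. So $\log|\zeta(s)|\geq-O((\log\ell)^2)$, which is incompatible with $\log|\zeta(s)|\leq-\ell/2$ for large $m$. \endproof

\end{document}
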